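\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{Q}}
\numberwithin{equation}{section}

\title{A Short Existence Proof for a Viscoelastic String\\
in Inelastic Contact with an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Muha and Trifunovi\'c on global weak solutions for a
viscoelastic string that hits a rigid obstacle inelastically. We use the globally Lipschitz penalty
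$n\min\{\eta^-,(\partial_t\eta)^-\}$, so that one fixed point argument and one limit suffice. Strong
convergence follows from the Arzel\`a--Ascoli theorem, and a single convexity inequality gives both
the contact dissipation and the renormalized momentum inequality. The dissipation is shown to be
concentrated on a null set of times. A separate example shows that concentration on a null set is
the correct form of this property: for some initial data, the closed support of the dissipation has
positive measure for every solution.
\end{abstract}
\noindent\textbf{Keywords and phrases:} obstacle problem, strongly damped wave equation,
inelastic impact, defect measure

\medskip
\noindent\textbf{AMS Mathematical Subject classification (2020):} 74M15 (Primary), 35L85, 74K05
(Secondary)

\section{Introduction}
\subsection{Problem description}
Let $\eta(t,x)$ be the height of a viscoelastic string of length $l$ above a flat rigid obstacle. Its
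ends are held at height $h>0$. In $Q:=(0,\infty)\times(0,l)$ we consider
\begin{equation}\label{pde}
 \partial_{tt}\eta-\partial_{txx}\eta-\partial_{xx}\eta=F,\qquad \eta\geq0,\qquad
 \eta(t,0)=\eta(t,l)=h,
\end{equation}
with initial position $\eta_0$ and initial velocity $v_0$. The contact force $F\geq0$ is an unknown
measure that acts only where $\eta=0$. Impacts are inelastic: the obstacle stops the string and does
not throw it back. The energy lost in this way is a second unknown measure $D\geq0$, formally equal
to $-F\,\partial_t\eta$.

\subsection{Literature review}
For the undamped string with energy-conserving impacts, see Schatzman \cite{Sch} and
Fern\'andez-Real and Figalli \cite{FF}. With viscous damping, weak solutions of obstacle problems were
obtained by penalization in \cite{JMNS,BRSS,CR}, without prescribing an impact law. When the
constraint acts only at an endpoint, Petrov and Schatzman \cite{PS} found solutions whose energy
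losses are purely viscous.

The inelastic problem \eqref{pde}, the notion of solution and the existence theorem are due to Muha
and Trifunovi\'c \cite{MT}. Theirs is the only earlier proof known to us. It regularizes the data and
the penalty, solves a Galerkin system, and removes the Galerkin parameter by second-order estimates.
A second limit uses the Aubin--Lions lemma and a weighted convergence of norms. The measure $D$ is
then identified by comparing a mollification limit with the penalization limit on balls, and its
concentration is treated with Egorov's theorem.

The proof below replaces these steps as follows.
\begin{enumerate}
\item The penalty is globally Lipschitz, so the approximate problem is solved by contraction, with
the original data.
\item One identity, \eqref{virial}, bounds the force. Together with the time-integrated equation, it
also turns uniform convergence of $\eta$ into strong convergence of both first derivatives.
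\item The energy inequality and the renormalized inequality are two cases of one inequality,
\eqref{entropy}, and $D$ is defined as the defect in the first.
\item Testing with the velocity at a frozen time shows that $D$ is singular in time.
\end{enumerate}
From \cite{MT} we keep the idea of penalizing only downward motion below the obstacle, the test
function $\eta-h$, the use of lower semicontinuity, and the short arguments for \eqref{s2} and
\eqref{s4}. Recovering $\eta\geq0$ from a constraint on the velocity is the idea of Moreau's viability
lemma \cite{Mor}. Identifying an energy defect through an even mollifier follows Duchon and Robert
\cite{DR}.

\subsection{Notation and preliminaries}
We put $H=L^2(0,l)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and
$V=H^1_0(0,l)\subset C([0,l])$. The symbol $\iint$ denotes Lebesgue integration over $Q$, and
$r^\pm=\max\{\pm r,0\}$. The velocity and the stress are
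\[
 v:=\partial_t\eta,\qquad \sigma:=\partial_xv+\partial_x\eta ,
\]
so the equation reads $\partial_tv=\partial_x\sigma+F$. We fix an even, non-negative
$\zeta\in C_c^\infty(\R^2)$ of integral one. For a function $a$ on $Q$, extended by zero, we write
$a^\omega(z)=\int\zeta(\xi)a(z-\omega\xi)\,d\xi$, where $z=(t,x)$.

We use the following textbook facts.
\begin{enumerate}
\item[(P1)] (See \cite{LM}.) The space $W_T=L^2(0,T;V)\cap H^1(0,T;V')$ embeds into $C([0,T];H)$, and
$C^1([0,T];V)$ is dense in it. For $g\in L^2(0,T;V')$ and $u_0\in H$, the problem
$\partial_tu-\partial_{xx}u=g$, $u(0)=u_0$ has a unique solution in $W_T$. With $C$ independent of $T$,
\[
 \|u\|_{X_T}^2:=\sup_{t\leq T}\|u(t)\|^2+\int_0^T\|\partial_xu\|^2\,dt
 \leq C\Big(\|u_0\|^2+\int_0^T\|g\|_{V'}^2\,dt\Big).
\]
\item[(P2)] (See \cite[Section 7.4]{GT}.) Let $G$ be Lipschitz and piecewise $C^1$, with $G(0)=0$. For
$u\in V$ one has $G(u)\in V$ and $\partial_xG(u)=G'(u)\partial_xu$, read as zero where $u$ is at a
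corner of $G$. Hence, if $u_k\to u$ strongly in $L^2(0,T;H)$ and weakly in $L^2(0,T;V)$, then
$G(u_k)\to G(u)$ in the same two senses.
\item[(P3)] (Lebesgue's differentiation theorems.) Almost every point is a Lebesgue point of a locally
Bochner integrable function. For a finite measure $\mu$ on $\R$ and a.e.\ $s$, the quotient
$\mu((s,t])/(t-s)$ has a finite limit as $t\downarrow s$. This limit is the density of the absolutely
continuous part of $\mu$.
\end{enumerate}

\section{Weak formulation and main result}
The initial data satisfy
\begin{equation}\label{data}
 \eta_0-h\in V,\qquad \min\eta_0>0,\qquad v_0\in H.
\end{equation}

\begin{mydef}\label{def}
A \emph{global weak solution} is a triplet $(\eta,F,D)$ with the properties listed below, where
\[
 \eta-h\in L^\infty(0,\infty;V)\cap W^{1,\infty}(0,\infty;H)\cap H^1(0,\infty;V),
\]
$F$ and $D$ are non-negative Radon measures on $\Qb$, and $D$ is finite.
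\begin{enumerate}
\item $\eta\geq0$ and $\eta(0)=\eta_0$.
\item With $\inter\{v\geq0\}$ denoting the largest open subset of $Q$ on which $v\geq0$ a.e.,
\begin{align}
 &\supp D\subseteq\supp F\subseteq\partial\{\eta=0\},\label{s1}\\
 &\supp D\cap\inter\{v\geq0\}=\emptyset,\label{s2}\\
 &D\text{ is concentrated on a set of Lebesgue measure zero},\label{s3}\\
 &v=0\text{ a.e.\ on }\supp F.\label{s4}
\end{align}
\item As $\omega\to0$,
\begin{equation}\label{moll}
 -v^\omega F\to D\quad\text{in }\mathcal D'(Q).
\end{equation}
\item (Momentum equation.) For all $\varphi\in C_c^\infty([0,\infty)\times(0,l))$,
\begin{equation}\label{mom}
 \iint\big(v\,\partial_t\varphi-\sigma\,\partial_x\varphi\big)
 =-\int_0^lv_0\varphi(0)\,dx-\int\varphi\,dF.
\end{equation}
\item (Local energy balance.) For the same $\varphi$,
\begin{equation}\label{energy}
 \iint\Big(-\frac{v^2+|\partial_x\eta|^2}{2}\,\partial_t\varphi+|\partial_xv|^2\varphi
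 +\sigma v\,\partial_x\varphi\Big)+\int\varphi\,dD
 =\int_0^l\frac{v_0^2+|\partial_x\eta_0|^2}{2}\,\varphi(0)\,dx.
\end{equation}
\item (Renormalized inequality.) For all such $\varphi\geq0$, and all $b\in C^2([0,\infty))$ with
$b(0)=b'(0)=0$ and $b''$ non-negative and bounded,
\begin{multline}\label{renorm}
 \iint\Big(b(v^+)\partial_t\varphi-\sigma b'(v^+)\partial_x\varphi
 -b''(v^+)|\partial_xv^+|^2\varphi-\partial_x\eta\,\partial_x[b'(v^+)]\varphi\Big)\\
 \geq-\int_0^lb(v_0^+)\varphi(0)\,dx.
\end{multline}
\end{enumerate}
\end{mydef}

\begin{thm}[Existence of a weak solution]\label{main}
For all data satisfying \eqref{data} there is a global weak solution. In addition, $F$ is finite, and
$D$ is concentrated on $N\times(0,l)$ for a Lebesgue null set $N\subset(0,\infty)$.
\end{thm}

\begin{rem}
The first sentence is \cite[Theorem 2.1]{MT}. We have put $\eta_0-h$ and $\eta-h$ in the function
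spaces, as the boundary condition requires. Two further points differ from the printed definition.

First, \eqref{s3} is printed as $|\supp D|=0$, whereas the abstract of \cite{MT} states concentration
on a null set, and this is also what the Egorov argument there addresses. Second, no symmetry of
$\zeta$ is stated in \cite{MT}. We do not prove the versions with the closed support or with an
arbitrary kernel, because the next proposition shows that both are false.
\end{rem}

\begin{prop}[Limits of the statement]\label{counter}
There are data satisfying \eqref{data} for which the following holds. If $(\eta,F,D)$ has all the
properties in Definition \ref{def}, except possibly \eqref{s3} and \eqref{moll}, then $|\supp D|>0$.
Moreover, \eqref{moll} fails for every kernel $\zeta$ with $\int_{\{\xi_1>0\}}\zeta\,d\xi\neq\frac12$.
\end{prop}

The proof of Theorem \ref{main} is contained in Section \ref{sec:proof} and does not use this
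proposition.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Approximate problem}
For $n\in\mathbb N$ we solve
\begin{equation}\label{app}
 \partial_tv^n-\partial_{xx}v^n=\partial_{xx}\eta^n+F^n,\qquad
 \eta^n=\eta_0+\int_0^tv^n\,ds,\qquad F^n=n\min\{(\eta^n)^-,(v^n)^-\},
\end{equation}
with $v^n(0)=v_0$ and zero boundary values for $v^n$. Note that $F^n\geq0$, and that $F^n=0$ unless
both $\eta^n<0$ and $v^n<0$.

Insert an element of $X_T=C([0,T];H)\cap L^2(0,T;V)$ in place of $v^n$ on the right-hand side, and
solve the heat equation by (P1). The penalty is globally Lipschitz. So if two inputs differ by $u$,
the squared $X_T$-distance of the outputs is at most
\[
 C_n\int_0^T\Big(\Big\|\int_0^t\partial_xu\,ds\Big\|^2+\|u(t)\|^2\Big)dt
 \leq C_n(T^2+T)\|u\|_{X_T}^2 .
\]
This is a contraction for a small $T$ that does not depend on the data. Repeating the step gives a
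global solution, with $v^n\in W_T$ for every $T$.

\subsection{Uniform estimates}
Testing \eqref{app} with $v^n$ and using $F^nv^n\leq0$ gives
\begin{equation}\label{est1}
 \tfrac12\|v^n(t)\|^2+\tfrac12\|\partial_x\eta^n(t)\|^2+\int_0^t\|\partial_xv^n\|^2ds
 \leq E_0:=\tfrac12\|v_0\|^2+\tfrac12\|\partial_x\eta_0\|^2 .
\end{equation}
Next, suppose that $u,\partial_tu\in W_T$ and that
$\partial_{tt}u-\partial_{txx}u-\partial_{xx}u=f\in L^2(0,T;H)$. Testing with $u$ gives
\begin{equation}\label{virial}
 \Big[(\partial_tu,u)+\tfrac12\|\partial_xu\|^2\Big]_0^T+\int_0^T\|\partial_xu\|^2dt
 =\int_0^T\|\partial_tu\|^2dt+\int_0^T(f,u)\,dt .
\end{equation}
For $u=\eta^n-h$ we have $fu\leq-hF^n$. The bracket and $\int_0^T\|v^n\|^2dt$ are bounded by
\eqref{est1} and the Poincar\'e inequality. Letting $T\to\infty$, we get
\begin{equation}\label{est2}
 \iint|\partial_x\eta^n|^2+h\iint F^n\leq CE_0 .
\end{equation}

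\subsection{Passing to the limit $n\to\infty$}
By \eqref{est1}, $|\eta^n(t,x)-\eta^n(s,y)|\leq C(|t-s|^{1/2}+|x-y|^{1/2})$. Along a subsequence,
therefore, $\eta^n\to\eta$ locally uniformly on $\Qb$, $\eta^n-h\rightharpoonup\eta-h$ in
$H^1(0,\infty;V)$, and $F^n$ converges weakly* to a finite measure $F\geq0$. The limit has the required
regularity, and it satisfies $\eta(0)=\eta_0$ and the linear equation \eqref{mom}.

\medskip\noindent\emph{Strong convergence.}
Fix $T$ and let $u=\eta^n-\eta^m$, $f=F^n-F^m$ and $\delta=\max_{[0,T]\times[0,l]}|u|$. Put
$q=u+\int_0^tu\,ds$. Integrating the equation for $u$ in time gives
$\partial_{xx}q=\partial_tu-\int_0^tf\,ds$. This is bounded in $L^1(0,l)$ by \eqref{est1} and
\eqref{est2}, so
\[
 \|\partial_xq(t)\|^2=-(\partial_{xx}q(t),q(t))\leq C_T\delta\qquad(t\leq T).
\]
Since $\|\partial_xu(t)\|\leq\|\partial_xq(t)\|+\int_0^t\|\partial_xu\|\,ds$, Gronwall's lemma gives
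$\|\partial_xu(t)\|^2\leq C_T\delta$. Then \eqref{virial} gives
$\int_0^T\|\partial_tu\|^2dt\leq C_T\delta$. As $\delta\to0$ for $n,m\to\infty$, we conclude that
\begin{equation}\label{strong}
 \partial_x\eta^n\to\partial_x\eta\quad\text{and}\quad v^n\to v\qquad
 \text{strongly in }L^2(0,T;H).
\end{equation}

\noindent\emph{The constraint and the force.}
By \eqref{est2} and \eqref{strong}, $\min\{\eta^-,v^-\}=\lim F^n/n=0$. Thus $v\geq0$ a.e.\ on
$\{\eta<0\}$, which means $\partial_t(\eta^-)\leq0$. Since $\eta_0>0$, it follows that $\eta\geq0$.

Near a point of $\Qb$ where $\eta>0$, the force $F^n$ vanishes for large $n$. Hence
$\supp F\subseteq\{\eta=0\}\subset Q$. In the interior of $\{\eta=0\}$ we have $F=0$ by \eqref{mom}.
This proves the second inclusion in \eqref{s1}.

By (P3), the map $t\mapsto\eta(t)-h\in V\subset C([0,l])$ is differentiable at a.e.\ $t$, with
derivative $v(t)$. A zero of $\eta(\cdot,x)$ is a minimum. So for a.e.\ $t>0$,
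\begin{equation}\label{zero}
 v(t,x)=0\quad\text{for every $x$ such that }\eta(t,x)=0 .
\end{equation}
In particular, \eqref{s4} holds.

\subsection{Renormalized inequality and energy balance}
Let $\beta(r)$ be either $r^2/2$ or $b(r^+)$, with $b$ as in Definition \ref{def}. For
$\varphi\in C_c^\infty(\Qb)$, which need not vanish on $\partial Q$, set
\[
 R_\beta[\eta](\varphi):=\iint\Big(\beta(v)\partial_t\varphi
 -\sigma\,\partial_x\big(\beta'(v)\varphi\big)\Big)+\int_0^l\beta(v_0)\varphi(0)\,dx .
\]

\begin{lem}[Chain rule]\label{chain}
Let $\eta-h\in H^1(0,\infty;V)$ and let $(\eta,F)$ satisfy \eqref{mom}. If $F$ is an $L^2$ function in
a neighborhood of $\supp\varphi$ in $\Qb$, then $R_\beta[\eta](\varphi)=-\iint F\beta'(v)\varphi$.
\end{lem}
\begin{proof}
Choose $T$ so that $\varphi=0$ for $t\geq T$. The identity
\[
 \int_0^T\langle\partial_tu,\beta'(u)\varphi\rangle\,dt
 =-\iint\beta(u)\partial_t\varphi-\int_0^l\beta(u(0))\varphi(0)\,dx
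\]
is clear for $u\in C^1([0,T];V)$, and it extends to $W_T$ by density and (P2). Let
$\chi\in C_c^\infty(\Qb)$ be supported in the given neighborhood and equal to $1$ near $\supp\varphi$.
By \eqref{mom}, $u=\chi v$ belongs to $W_T$, with
$\partial_tu=\chi\,\partial_x\sigma+\chi F+v\,\partial_t\chi$ and $u(0)=\chi(0)v_0$. Inserting this
$u$ gives the claim.
\end{proof}

Let $\varphi\geq0$. Since $F^n\beta'(v^n)\leq0$, the lemma gives $R_\beta[\eta^n](\varphi)\geq0$. To
pass to the limit, put $\Gamma(r)=\int_0^r\sqrt{\beta''(s)}\,ds$ and write
\begin{equation}\label{split}
 \sigma\,\partial_x\big(\beta'(v)\varphi\big)
 =\sigma\beta'(v)\partial_x\varphi+\partial_x\eta\,\partial_x[\beta'(v)]\varphi
 +|\partial_x\Gamma(v)|^2\varphi ,
\end{equation}
and likewise for $\eta^n$. By \eqref{strong} and (P2), each of the first two terms is a product of a
weakly and a strongly convergent sequence in $L^2$. The integral of the third is lower semicontinuous,
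because $\partial_x\Gamma(v^n)\rightharpoonup\partial_x\Gamma(v)$. Also $\beta(v^n)\to\beta(v)$ in
$L^1$ on $\supp\varphi$. Therefore
\begin{equation}\label{entropy}
 R_\beta[\eta](\varphi)\geq0\qquad\text{for all }0\leq\varphi\in C_c^\infty(\Qb).
\end{equation}

For $\beta(r)=b(r^+)$ this is \eqref{renorm}, in view of \eqref{split}. For $\beta(r)=r^2/2$ it says
that $R_\beta[\eta]$ is a non-negative Radon measure, which we call $D$:
\begin{equation}\label{defD}
 \int\varphi\,dD:=\iint\Big(\tfrac12v^2\partial_t\varphi-\sigma\,\partial_x(v\varphi)\Big)
 +\tfrac12\int_0^lv_0^2\varphi(0)\,dx .
\end{equation}
Since $\partial_x\eta\,\partial_xv=\frac12\partial_t|\partial_x\eta|^2$, this is \eqref{energy}, for
all $\varphi\in C_c^\infty(\Qb)$. Non-increasing test functions $\varphi(t)$ show that
$D(\Qb)\leq E_0$. Finally, Lemma \ref{chain} applied to $(\eta,F)$ shows that $D=0$ outside $\supp F$.
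This completes \eqref{s1}.

\subsection{Properties of the dissipation}
\emph{Proof of \eqref{moll} and \eqref{s2}.}
For $\varphi\in C_c^\infty(Q)$, testing \eqref{mom} with $v^\omega\varphi$ gives
\begin{equation}\label{test}
 -\int v^\omega\varphi\,dF
 =\iint\Big(vv^\omega\partial_t\varphi-\sigma\,\partial_x(v^\omega\varphi)\Big)
 +\iint v\varphi\,\partial_tv^\omega .
\end{equation}
In the first integral on the right, $v^\omega\to v$ and $\partial_xv^\omega\to\partial_xv$ in $L^2$.
In the second, we write out the convolution and exchange the points $z$ and $z-\omega\xi$. Since
$\partial_1\zeta$ is odd,
\[
 \iint v\varphi\,\partial_tv^\omega
 =\frac12\int_{\R^2}\int_{\R^2}v(z)v(z-\omega\xi)\,
 \frac{\varphi(z)-\varphi(z-\omega\xi)}{\omega}\,\partial_1\zeta(\xi)\,d\xi\,dz
 \longrightarrow-\frac12\iint v^2\partial_t\varphi .
\]
Here we used the continuity of translations in $L^2$ and $\int\xi\,\partial_1\zeta\,d\xi=(-1,0)$. Thus
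\eqref{test} converges to \eqref{defD}, which proves \eqref{moll}. If $\varphi\geq0$ is supported in
$\inter\{v\geq0\}$, then $v^\omega\varphi\geq0$ for small $\omega$, so $\int\varphi\,dD\leq0$. This
proves \eqref{s2}.

\medskip\noindent\emph{Proof of \eqref{s3}.}
Let $\mu(A)=D(A\times[0,l])$ and $\nu(A)=F(A\times[0,l])$. Use functions of $t$ alone in \eqref{defD},
and products of a function of $t$ and a function of $x$ in \eqref{mom}. For all $s<t$ outside a null
set and all $\psi\in V$, we obtain
\begin{align*}
 \tfrac12\|v(t)\|^2-\tfrac12\|v(s)\|^2+\int_s^t(\sigma,\partial_xv)\,dr&=-\mu((s,t]),\\
 (v(t)-v(s),\psi)+\int_s^t(\sigma,\partial_x\psi)\,dr&=\int_{(s,t]\times[0,l]}\psi(x)\,dF(r,x).
\end{align*}
The null set can be taken independent of $\psi$, since $V$ is separable. Choose $\psi=v(s)$ and
subtract:
\begin{equation}\label{frozen}
 \mu((s,t])+\tfrac12\|v(t)-v(s)\|^2
 =\int_s^t\big(\sigma(r),\partial_xv(s)-\partial_xv(r)\big)\,dr
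 -\int_{(s,t]\times[0,l]}v(s,x)\,dF(r,x).
\end{equation}
For a.e.\ $s$, both terms on the right are $o(t-s)$ as $t\downarrow s$. For the first term, this holds
at every common Lebesgue point of $\sigma$ and $(\sigma,\partial_xv)$. The second term is at most
\[
 \nu((s,t])\cdot\sup\big\{|v(s,x)|:\ \eta(r,x)=0\text{ for some }r\in[s,t]\big\}
\]
in absolute value, with $\sup\emptyset=0$. By (P3), $\nu((s,t])=O(t-s)$. As $t\downarrow s$, the points
$x$ in the supremum can accumulate only at zeros of $\eta(s,\cdot)$. The continuous function
$v(s,\cdot)$ vanishes there by \eqref{zero}, so the supremum tends to zero.

Hence the derivative of $\mu$ vanishes a.e., and by (P3) $\mu$ is concentrated on a null set $N$. This
gives \eqref{s3} and completes the proof of Theorem \ref{main}. \qed

\begin{rem}
Property \eqref{zero} also gives the first statement of \cite[Theorem 2.2]{MT}. If the graph of $f$ lies
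in $\{\eta=0\}$, then $v(t,f(t))=0$ for a.e.\ $t$. Integration by parts in $x$ on either side of the
graph therefore produces no boundary term, whether or not $f$ is monotone.
\end{rem}

\section{Proof of Proposition \ref{counter}}
We choose the data so that the string first lands on a Cantor set of positive measure, and then lands
flat on each gap of that set at a prescribed time.

\subsection{The initial data}
Let $J=[l/3,2l/3]$, $J'=[l/4,3l/4]$ and $\psi(x)=3h\dist(x,J)/l$. Let $K$ be a Cantor set of positive
measure, obtained from $J$ by successively removing open middle intervals, which we call gaps. Let
$0<\tau\leq1/9$ and let $(r_m)$ be a dense sequence in $(\tau,2\tau)$. Put $t_I=r_m$ if the gap $I$ is
removed at stage $m$, and set
\[
 \Omega=\big([0,\tau]\times[0,l]\big)\cup\bigcup_I\big((\tau,t_I]\times I\big).
\]
For $g\in L^\infty(\Omega)$, define $S(g)$ by solving $\partial_tZ-\partial_{xx}Z=g$ in two steps.
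First solve on $[0,\tau]\times[0,l]$, with $Z(0)=1$ and $Z=-he^t$ at $x=0,l$. Then continue into each
$(\tau,t_I]\times I$ with zero lateral values. Extend the result by zero outside $\Omega$. We look for
$Z$ such that
\[
 Z=S(2Z+U),\qquad U(t,x):=e^\tau\psi(x)+\int_t^{2\tau}Z(s,x)\,ds .
\]
By the maximum principle, this is a fixed point problem for a contraction of $L^\infty(\Omega)$ with
constant $2\tau(2+2\tau)<\frac12$. Its solution is bounded independently of $\tau$, and so
$\|Z-S(0)\|_\infty\leq C\tau$. The function $S(0)$ is continuous and equal to $1$ at the points of
$\{0\}\times J'$, and $\psi\geq h/4$ outside $J'$. We may therefore fix $\tau$ so small that
\[
 Z\geq\tfrac12\ \text{ on }[0,\tau]\times J',\qquad
 U>0\ \text{ on }[0,\tau]\times([0,l]\setminus J').
\]

On $(\tau,t_I]\times I$ we have $\psi=0$, and the maximum principle gives
$\sup Z^-\leq\tau(2+\tau)\sup Z^-$. Hence $Z\geq0$ and $2Z+U\geq0$ there. Comparison with the solution
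of the homogeneous heat equation then gives $Z>0$ on $(\tau,t_I]\times I$. The energy estimate on this
rectangle bounds the integral of $|\partial_xZ|^2$ by $C|I|$. Summing over the gaps, we find
$Z\in L^2(0,2\tau;H^1(0,l))$.

Put $\tilde\eta=e^{-t}U\in H^1(0,2\tau;H^1(0,l))$, so that
$\partial_t\tilde\eta+\tilde\eta=-e^{-t}Z$. The construction gives:
\begin{itemize}
\item $\partial_{tt}\tilde\eta-\partial_{txx}\tilde\eta-\partial_{xx}\tilde\eta=0$ in
$(0,\tau)\times(0,l)$ and in each $(0,t_I)\times I$;
\item for $t<\tau$, $\tilde\eta>0$ and $\tilde\eta(t,0)=\tilde\eta(t,l)=h$, while
$\tilde\eta(\tau,\cdot)>0$ outside $J$;
\item $\tilde\eta=0$ on $[\tau,2\tau]\times K$ and on $\{t_I\}\times I$, while $\tilde\eta>0$ on
$[0,t_I)\times I$.
\end{itemize}
We take $\eta_0=\tilde\eta(0)$ and $v_0=\partial_t\tilde\eta(0)=-1-\eta_0$. These data satisfy
\eqref{data}.

Let $(\eta,F,D)$ be any triplet as in the proposition. Before the first contact, $F=0$, and the energy
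identity for $\eta-\tilde\eta$ gives uniqueness. Hence $\eta=\tilde\eta$ for $t\leq\tau$.

\subsection{Contact persists}
The function $w=v+\eta$ satisfies $\partial_tw-\partial_{xx}w=v+F$. Let
$0\leq\varphi\in C_c^\infty(Q)$ and $\beta(r)=(r^+)^2/2$. Multiplying
$\partial_tv^\omega-\partial_x\sigma^\omega=F^\omega$ by $(v^\omega)^+\varphi$ and using (P2) and
\eqref{renorm}, we get
\[
 \lim_{\omega\to0}\iint F^\omega(v^\omega)^+\varphi=-R_\beta[\eta](\varphi)\leq0 .
\]
Also $\iint F^\omega\eta^\omega\varphi\to\int\eta\varphi\,dF=0$. Since
$0\leq(w^\omega)^+\leq(v^\omega)^++\eta^\omega$, it follows that
$\iint F^\omega(w^\omega)^+\varphi\to0$. Multiplying the mollified equation for $w$ by
$(w^\omega)^+\varphi$ therefore gives, in the limit,
\begin{equation}\label{wplus}
 \iint\Big(\tfrac12(w^+)^2\partial_t\varphi-\partial_xw\,\partial_x(w^+\varphi)+vw^+\varphi\Big)=0 .
\end{equation}

On $(0,\tau)\times J'$ we have $w=-e^{-t}Z\leq-e^{-\tau}/2$. Near $(\tau,l/4)$ and $(\tau,3l/4)$ we have
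$\eta>0$, so $w$ solves a heat equation with right-hand side in $L^2$. It is thus continuous, and
hence negative, near these two points. Consequently there are $\tau'\in(\tau,2\tau)$ and
$0\leq\chi\in C_c^\infty(\inter J')$ with $\chi=1$ on $J$ and $w^+\chi'=0$ for $t<\tau'$. From
\eqref{wplus} and $v\leq w$ we obtain
\[
 \frac{d}{dt}\int_0^l(w^+)^2\chi\,dx\leq2\int_0^l(w^+)^2\chi\,dx
 \qquad\text{in }\mathcal D'(0,\tau').
\]
The integral vanishes for $t<\tau$, and so it vanishes for a.e.\ $t<\tau'$. Thus $e^t\eta$ is
non-increasing in $t$ on $[0,\tau']\times J$. A point of $J$ that reaches the obstacle stays there until
time $\tau'$. In particular, $\eta=0$ on $[\tau,\tau']\times K$.

\subsection{Impact on the gaps}
Let $I$ be a gap with $t_I<\tau'$. The function $u=\eta-\tilde\eta$ vanishes for $t\leq\tau$. Since
$\partial I\subset K$, it belongs to $H^1(0,t_I;H_0^1(I))$. Integrating its equation in time gives, for
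a.e.\ $t<t_I$,
\[
 \partial_tu(t)-\partial_{xx}\Big(u(t)+\int_0^tu\,ds\Big)=F\big((0,t]\times\cdot\,\big)
 \qquad\text{on }I .
\]
Because contact persists, the measure on the right is carried by $\{x:\eta(t,x)=0\}$, where
$u(t)=-\tilde\eta(t)\leq0$. Testing with $u(t)$ shows that
$\int_I\big(u^2+|\int_0^t\partial_xu\,ds|^2\big)dx$ is non-increasing. Hence $\eta=\tilde\eta$ on
$[0,t_I]\times I$, and then $\eta=0$ on $[t_I,\tau']\times I$.

Put $p=e^{-t_I}Z(t_I,\cdot)>0$. We have shown that on $I$ the velocity tends to $-p$ locally uniformly
as $t\uparrow t_I$, and vanishes for $t_I<t<\tau'$. Test \eqref{mom} and \eqref{energy} with
$(1-|t-t_I|/\delta)^+\phi(x)$, where $\phi\in C_c^\infty(I)$, and let $\delta\to0$. This gives
\[
 F=p\,dx,\qquad D=\tfrac12p^2\,dx\qquad\text{on }\{t_I\}\times I .
\]
So $\supp D$ contains $\{t_I\}\times I$ whenever $t_I<\tau'$. Every point of $K$ is within $2^{-m}l$ of
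a gap of stage $m$, and every $t\in(\tau,\tau')$ is the limit of a subsequence of $(r_m)$. The closed
set $\supp D$ therefore contains $(\tau,\tau')\times K$, which has positive measure.

Finally, by \eqref{s1}, $F$ and $D$ vanish in the rest of $(\tau,\tau')\times I$. For a kernel with
$\theta=\int_{\{\xi_1>0\}}\zeta\,d\xi$, we have $-v^\omega(t_I,\cdot)\to\theta p$ locally uniformly on
$I$. In this rectangle $-v^\omega F$ thus converges to $2\theta D$, and \eqref{moll} forces
$\theta=\frac12$. \qed

\end{document}
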